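# Frequency preference in neural models of arbitrary dimension: a rule of signs for the interaction between resonant and amplifying currents

Claude

*Autonomous unpublished manuscript*

## Abstract

Neurons can respond preferentially, in amplitude or in phase, to subthreshold inputs of particular frequencies. These preferences have been mapped for linearized models with one or two gating variables, but most neurons have more. We treat an arbitrary number. List the effective conductances from the slowest gate to the fastest, append a negative sign, and let $S$ be the number of sign changes. We prove that at a stable fixed point the impedance profile has at most $S$ extrema, the phase vanishes at no more than $S$ positive frequencies, and there are at most $\lceil S/2\rceil$ natural frequencies. For every choice of signs and time constants, the three bounds are attained together. For every sign pattern we determine exactly which numbers of extrema and zero-phase frequencies can coexist. Either the frequencies or the heights of the extrema can be prescribed freely. When all resonant gates are slower than all amplifying gates, there is at most one peak, and three moments of the conductances decide whether it exists. Finally, we find the time constants at which the two mechanisms of resonance generation known from two-dimensional models reverse their effect on the peak. We apply the results to models with $I_h$, slow potassium and persistent sodium currents, and to somata with arbitrary passive dendrites.

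# Introduction

The voltage response of many neurons to a small oscillatory current is largest at a nonzero frequency (resonance), or is synchronous with the input at a nonzero frequency (the zero-phase frequency). These properties arise from voltage-gated currents. Resonant gates oppose changes in voltage and amplifying gates reinforce them (Hutcheon and Yarom 2000). After linearization, each gate is described by a time constant and an effective conductance, whose sign identifies its type (Richardson et al. 2003).

Rotstein and Nadim (2014) computed the attributes of the impedance and phase profiles for models with one dynamic gate. They identified two routes to resonance. Raising the resonant conductance lowers the impedance unevenly, whereas slowing the gate raises the peak at a fixed input resistance. They also found that $I_h$ and a slow potassium current $I_{Ks}$ can have opposite effects when a persistent sodium current $I_p$ is present. The two-dimensional theory was developed further by Rotstein (2014) and Pena et al. (2018).

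With two dynamic gates, the impedance can have a trough as well as a peak, and the phase can vanish twice (Richardson et al. 2003; Rotstein 2017; reviewed in Chialva et al. 2023). These studies are the closest to ours. In arbitrary dimension, Forni and Sepulchre (2026) use the signs and time scales of the gates to study excitability. To our knowledge, the possible shapes of the impedance and phase profiles have not been determined beyond three dimensions. Parameter-space diagrams become impractical there, and the stability conditions grow in complexity with every gate.

Our study has two parts. In the first we determine the possible numbers of peaks, troughs and zero-phase frequencies for linear models of any dimension. The central observation is that stability forces the partial-fraction coefficients of the *squared* admittance amplitude to have the same signs as the conductances. In the second part we apply the results to biophysical models.

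Several of our tools are classical: the generalized Descartes rule of signs (Karlin 1968), spectral factorization, and the gain–phase relation (Bode 1945). Sign-counting methods have been applied to the time responses of linear systems by Grussler and Sepulchre (2020). Our result on prescribed heights is modeled on theorems about prescribed extreme values (Davis 1957; Fitzgerald and Schumaker 1969).

## Methods

### *Conductance-based models*

We study models of the form

$$C\frac{dV}{dt}=-I_{ion}(V,x_1,\dots,x_n)+I_{app}+I_{in}(t),\qquad \frac{dx_k}{dt}=\frac{x_{k,\infty}(V)-x_k}{\tau_k(V)},\tag{1}$$

with $C>0$. The smooth function $I_{ion}$ includes the leak and any instantaneous currents. A current may have several gates, raised to any powers.

### *Linearized conductance-based models*

At a fixed point with voltage $\bar V$, the linearization of Richardson et al. (2003) is

$$C\frac{dv}{dt}=-g_Lv-\sum_{k=1}^n g_kw_k+I_{in}(t),\qquad \tau_k\frac{dw_k}{dt}=v-w_k,\tag{2}$$

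where $g_L=\partial I_{ion}/\partial V$, $g_k=x_{k,\infty}'(\bar V)\,\partial I_{ion}/\partial x_k$ and $\tau_k=\tau_k(\bar V)$. Gate $k$ is resonant if $g_k>0$ and amplifying if $g_k<0$. The effective leak $g_L$ may have either sign.

Merging gates with equal time constants and deleting gates with $g_k=0$ does not change the voltage response. We therefore assume $\tau_1>\dots>\tau_n>0$ and, unless stated otherwise, $g_k\ne0$. The *sign pattern* is the list of signs of $g_1,\dots,g_n$. We define

$$S=\text{number of sign changes in }(g_1,\dots,g_n,-C),\qquad B=\lceil S/2\rceil .\tag{3}$$

Thus $B$ is the number of blocks of consecutive resonant gates.

### *Impedance and phase profiles*

The admittance of system (2) is

$$Y(s)=Cs+g_L+\sum_k\frac{g_k}{1+s\tau_k}=\frac{P(s)}{Q(s)},\qquad Q(s)=\prod_k(1+s\tau_k).\tag{4}$$

The roots of $P$ are the eigenvalues. By partial fractions, every real polynomial of degree $n+1$ with leading coefficient $C\prod_k\tau_k$ equals $P$ for exactly one choice of conductances, some of which may vanish. The model is *stable* if all eigenvalues have negative real part. In that case

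$$Y(s)>0\quad\text{for all real }s\ge0.\tag{5}$$

A stable model responds to the input $\sin\omega t$ with $Z(\omega)\sin(\omega t-\phi(\omega))$. Here $Z=1/|Y(i\omega)|$, and $\phi$ is the continuous argument of $Y(i\omega)$ with $\phi(0)=0$. Stability gives $\phi(\infty)=\pi/2$. We count three attributes:

- $m$, the number of local extrema (peaks and troughs) of $Z$ in $\omega>0$;
- $\ell$, the number of frequencies $\omega>0$ with $\phi(\omega)=0$;
- $p$, the number of conjugate pairs of nonreal eigenvalues, that is, of natural frequencies.

Put $u=\omega^2$ and write $Y(i\omega)=R(u)+i\omega H(u)$. Then

$$R=g_L+\sum_k\frac{g_k}{1+\tau_k^2u},\qquad H=C-\sum_k\frac{g_k\tau_k}{1+\tau_k^2u},\qquad F:=Z^{-2}=R^2+uH^2.\tag{6}$$

Primes on $R$, $H$ and $F$ denote derivatives in $u$.

If $g_L>\sum_k|g_k|$, then $\operatorname{Re}Y>0$ on the closed right half-plane. Hence, for large $g_L$, the model is stable, $|\phi|<\pi/2$, and the zero-phase frequencies correspond exactly to the positive zeros of $H$.

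## Results

### 1. Resonance and zero-phase frequencies in linear models of arbitrary dimension

### *The order of the resonant and amplifying gates limits the number of preferred frequencies*

**Theorem 1.** *Every stable model satisfies*

$$m\le S,\qquad \ell\le S,\qquad p\le B.$$

*In particular, $Z$ has at most $B$ peaks. For any $C$, any time constants and any sign pattern, there is a stable model for which all three bounds are equalities.*

*Proof.* The even rational function $Y(s)Y(-s)$ has principal parts $g_kY(1/\tau_k)/(1\pm s\tau_k)$ at $s=\mp1/\tau_k$. At infinity it equals $-C^2s^2+c+o(1)$, where $c=g_L^2-2C\sum_kg_k/\tau_k$. Setting $s=i\omega$ in its partial-fraction expansion gives

$$F(u)=C^2u+c+\sum_k\frac{r_k}{1+\tau_k^2u},\qquad r_k=2g_k\,Y(1/\tau_k),\tag{7}$$

and therefore

$$F'(u)=C^2-\sum_k\frac{r_k\tau_k^2}{(1+\tau_k^2u)^2}.\tag{8}$$

These identities hold for all conductances. If the model is stable, (5) shows that $r_k$ has the sign of $g_k$.

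The coefficients of both $F'$ and $H$, with the constant term placed last, then have $S$ sign changes. By the rule of signs (Lemma 1, Appendix A), each function has at most $S$ zeros in $[0,\infty)$, counted with multiplicity. Hence $m,\ell\le S$. Extrema of $Z$ alternate and the last is a peak, so there are $\lceil m/2\rceil\le B$ peaks.

If $g_k$ and $g_{k+1}$ have the same sign, $Y$ tends to opposite infinities at the ends of $(-1/\tau_{k+1},-1/\tau_k)$ and has a zero there. If $g_n<0$, the same holds on $(-\infty,-1/\tau_n)$. This gives $n-S$ real eigenvalues. Thus $2p\le S+1$, and $p\le B$.

Sharpness is proved in Appendix B. ∎

Adding resonant currents therefore cannot produce a second peak unless an amplifying gate lies between them in time scale. A profile with $j$ peaks requires at least $2j-1$ gates.

The smallest model with two peaks is four-dimensional. For example, take $C=1$, time constants $(1,\tfrac12,\tfrac13)$, $g_L=-\tfrac92$ and $(g_1,g_2,g_3)=(12,-36,\tfrac{187}{6})$. Then

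$$Y(s)=\frac{(s^2+s/2+1)(s^2+s+16)}{(s+1)(s+2)(s+3)}.$$

This model is stable. At $u=0,1,4,16$ the values of $F$ are $\tfrac{64}{9},\tfrac{113}{200},\tfrac{37}{13},\tfrac{916}{2125}$, so $F$ has two local minima.

### *The frequencies or the heights of the extrema can be prescribed*

The coefficients in (7) provide coordinates in which the stability region is convex.

**Theorem 2.** *Fix $C$ and the time constants.*

*(a) Allow the $g_k$ to vanish. The map $(g_L,g_1,\dots,g_n)\mapsto(c,r_1,\dots,r_n)$ is a homeomorphism from the stability region onto the open convex set on which $F>0$ throughout $[0,\infty)$. It satisfies $\operatorname{sign}r_k=\operatorname{sign}g_k$.*

*Now fix a sign pattern and an integer $0\le N\le S$. Each of the following requirements is met by some stable model with that pattern.*

*(b) The extrema of $Z$ are exactly $N$ prescribed positive frequencies.*

*(c) The zero-phase frequencies are exactly $N$ prescribed positive frequencies.*

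*(d) $Z$ has exactly $N$ extrema, and $Z(0)$ and the successive extreme values are prescribed positive numbers $z_0,\dots,z_N$, subject only to $z_N>z_{N-1}<z_{N-2}>\cdots$. If $N=n$, this model is unique.*

*Proof of (a).* A stable model has $F>0$, and this condition is open and convex in $(c,r)$.

Conversely, let $F$ have the form (7) and be positive on $[0,\infty)$. The real polynomial $F(u)\prod_k(1+\tau_k^2u)$ has degree $n+1$, leading coefficient $C^2\prod_k\tau_k^2$, and no root in $[0,\infty)$. Each of its roots can therefore be written uniquely as $-\lambda_j^2$ with $\operatorname{Re}\lambda_j>0$. The polynomial

$$P(s)=C\prod_k\tau_k\prod_j(s+\lambda_j)$$

is real and satisfies $|P(i\omega)/Q(i\omega)|^2=F(\omega^2)$. It is the only stable polynomial with this property and this leading coefficient, and it depends continuously on $(c,r)$. Equation (4) recovers the conductances. The statement about signs follows from (5) and (7). ∎

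Parts (b)–(d) are proved in Appendix B.

In these coordinates the attribute diagrams have a simple geometry in every dimension. The models with a critical point at a given frequency lie in a hyperplane. The low-pass models, for which $F'\ge0$, form a convex set. The function $Z_{max}^{-2}=\min_uF(u)$ is concave, since it is a minimum of affine functions.

### *A single restriction links the numbers of extrema and zero-phase frequencies*

With one resonant gate, the possible pairs $(m,\ell)$ are $(0,0)$, $(1,0)$ and $(1,1)$ (Rotstein and Nadim 2014). This might suggest that $\ell\le m$ in general. The complete classification shows otherwise.

**Theorem 3.** *Fix a sign pattern. There is a stable model with this pattern, with exactly $m$ extrema and exactly $\ell$ zero-phase frequencies, if and only if*

$$(m,\ell)=(0,0)\qquad\text{or}\qquad 1\le m\le S,\quad 0\le\ell\le S.$$

*Each of these $S^2+S+1$ pairs occurs in a model whose eigenvalues are all real.*

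*Proof.* Necessity of the upper bounds is Theorem 1. For the remaining restriction we use the gain–phase relation (Bode 1945). It states that a real rational function $Y$ with $Y(0)>0$, and with no finite zeros or poles in the closed right half-plane, satisfies

$$\phi(\omega)=\frac1\pi\int_0^\infty\frac{d\log|Y(i\nu)|}{d\nu}\,\log\left|\frac{\nu+\omega}{\nu-\omega}\right|d\nu .$$

If $m=0$, then $|Y(i\nu)|$ is increasing. Hence $\phi>0$ for all $\omega>0$, and $\ell=0$.

The models that realize all the listed pairs are constructed in Appendix C. ∎

Thus a zero-phase frequency always implies an impedance peak. However, given enough gates, a profile with one peak and no trough can have any number of zero-phase frequencies. Likewise, any number of peaks can occur with no zero-phase frequency and no intrinsic oscillations.

### *Slow resonant and fast amplifying gates produce at most one peak*

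Define the moments

$$M_0=g_L+\sum_kg_k,\qquad M_1=\sum_kg_k\tau_k,\qquad M_2=\sum_kg_k\tau_k^2 .$$

**Theorem 4.** *Suppose the model is stable and every resonant gate is slower than every amplifying gate. If*

$$2M_0M_2>(C-M_1)^2,\tag{9}$$

*then $Z$ increases to a unique peak and decreases thereafter. Otherwise $Z$ is strictly decreasing. There is exactly one zero-phase frequency if $M_1>C$, and none otherwise.*

*Proof.* Here $S\le1$. Each of $F'$ and $H$ has at most one zero in $[0,\infty)$, counted with multiplicity, and each is positive at infinity. Each therefore has a positive zero exactly when it is negative at $u=0$. From (6),

$$F'(0)=(C-M_1)^2-2M_0M_2,\qquad H(0)=C-M_1 .$$

If $H(0)<0$, the phase is negative at low frequencies and tends to $\pi/2$. It must then vanish, and can do so only at the zero of $H$. ∎

For $n=1$ and $C=1$ these conditions become $g_1^2\tau_1^2+2g_Lg_1\tau_1^2+2g_1\tau_1>1$ and $g_1\tau_1>1$, in agreement with Rotstein and Nadim (2014). Theorem 4 needs only the order of the time constants, not a wide separation between them.

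### *The two mechanisms of resonance generation reverse for sufficiently slow gates*

In two dimensions, $Z_{max}$ falls as the resonant conductance grows and rises as the gate slows. We now allow any number of resonant gates. Amplifying currents are taken to be instantaneous, so they enter through $g_L$.

**Theorem 5.** *Suppose the model is stable, all $g_k>0$, and (9) holds. Let $\omega_{res}$ be the peak frequency and put $\phi_r=\phi(\omega_{res})$.*

*(a) We have $0<\phi_r<\pi/2$. The zero-phase frequency, if present, is below $\omega_{res}$.*

*(b) $\omega_{res}$ increases with $g_L$ and with each $g_k$, and $Z_{max}$ decreases with $g_L$.*

*(c) Put*

$$\tau^*=\frac{\cot\phi_r}{\omega_{res}},\qquad \tau^{**}=\frac{\cot(\phi_r/2)}{\omega_{res}}>\tau^*.$$

*Then $\partial Z_{max}/\partial g_k$ has the sign of $\tau_k-\tau^*$, and $\partial Z_{max}/\partial\tau_k$ has the sign of $\tau^{**}-\tau_k$. The fastest gate always satisfies $\tau_n<\tau^*$.*

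*Proof.* By (6) and (8), $R'<0$, $H'>0$ and $F''>0$. Also

$$F'=2RR'+H^2+2uHH'=H^2-2\sum_k\frac{g_k\tau_k^2\,(R-u\tau_kH)}{(1+\tau_k^2u)^2}.\tag{10}$$

At a zero-phase frequency $H=0$ and $R>0$, so $F'<0$ and the peak lies at a higher frequency. If there is no such frequency, $H>0$ for all $u>0$. In either case $H>0$ at and beyond the peak, so $0<\phi_r<\pi$. The first expression in (10) then forces $R>0$ at the peak. This proves (a).

Increasing $g_L$ or any $g_k$ increases every $r_j$ in (7). This lowers the increasing function $F'$ and moves its zero to the right.

Because $F'=0$ at the peak, a parameter variation changes $\log Z_{max}$ by $-\operatorname{Re}(\delta Y/Y)$, evaluated at the fixed argument $i\omega_{res}$. With $\psi_k=\arctan(\omega_{res}\tau_k)$, this gives

$$\begin{aligned}
\partial_{g_L}\log Z_{max}&=-Z_{max}\cos\phi_r,\\
\partial_{g_k}\log Z_{max}&=-Z_{max}\cos\psi_k\cos(\phi_r+\psi_k),\\
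\partial_{\tau_k}\log Z_{max}&=Z_{max}\,g_k\,\omega_{res}\cos^2\psi_k\sin(\phi_r+2\psi_k).
\end{aligned}\tag{11}$$

The signs in (b) and (c) follow, since $\phi_r$ and $\psi_k$ lie in $(0,\pi/2)$.

Finally, the sum in (10) is positive at the peak. Some $k$ therefore has $\tau_k<R/(uH)=\tau^*$, and so $\tau_n<\tau^*$. ∎

The last statement explains why the reversals cannot occur in two dimensions, where the only gate is the fastest. Both occur with two gates. Add to a resonant two-dimensional model a gate with $\tau>\tau^{**}$ and a small positive conductance. By continuity, strengthening this gate raises the peak and slowing it lowers the peak.

### 2. Resonance and zero-phase frequencies in linearized biophysical models

### *The combination of $I_h$, $I_{Ks}$ and $I_p$ has at most one peak*

Consider the currents of Acker et al. (2003), with the kinetics listed in Appendix B of Rotstein and Nadim (2014). The sodium gate has time constant $0.15$ ms. The two components of $I_h$ have time constants above $1$ ms at all voltages, and the potassium gate has time constant $90$ ms.

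For $E_K<\bar V<E_h$, that is, between $-90$ and $-20$ mV, the sodium gate is amplifying and the other three are resonant. Theorem 4 therefore applies to the five-dimensional model containing all these currents, without making $I_p$ instantaneous. At every stable fixed point in this range, and for all maximal conductances, there is at most one peak, one zero-phase frequency and one natural frequency.

### *Passive dendrites act as amplifying gates*

Attach the soma (2) to any finite passive compartmental tree. The vector $\mathbf v$ of dendritic voltages satisfies

$$\mathbf C\,\dot{\mathbf v}=-\mathbf L\mathbf v+\boldsymbol\kappa v .$$

Here $\mathbf C$ is the diagonal capacitance matrix, $\boldsymbol\kappa$ lists the couplings to the soma, and $\mathbf L$ is the symmetric matrix of leak and axial conductances. Let $\tau_m$ be the largest membrane time constant of a dendritic compartment.

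**Corollary 6.** *At a stable fixed point, the number of peaks of the somatic input impedance is at most the number of resonant gates. If every resonant gate is slower than $\tau_m$ and than every amplifying gate, there is at most one peak, no trough, and at most one zero-phase frequency, whatever the morphology.*

*Proof.* The matrix $\mathbf L-\mathbf C/\tau_m$ is positive semidefinite. Hence $\mathbf C^{-1/2}\mathbf L\mathbf C^{-1/2}$ has orthonormal eigenvectors $\mathbf e_j$ with eigenvalues $1/\sigma_j$, where $0<\sigma_j\le\tau_m$. Eliminating $\mathbf v$ adds to the somatic admittance the term

$$\sum_i\kappa_i-\boldsymbol\kappa^T(s\mathbf C+\mathbf L)^{-1}\boldsymbol\kappa=\sum_i\kappa_i-\sum_j\frac{\sigma_j(\mathbf e_j^T\mathbf C^{-1/2}\boldsymbol\kappa)^2}{1+s\sigma_j}.$$

The total admittance has the form (4), with additional amplifying gates no slower than $\tau_m$. Its zeros are eigenvalues of the full system, so they lie in the left half-plane. Theorems 1 and 4 apply. ∎

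### *Inward and outward resonant currents differ through the shift in resting potential*

In the setting of Theorem 5, let gate $k$ belong to a current $Gx_k(V-E)$. Differentiating the fixed-point equation gives

$$\frac{\partial\bar V}{\partial I_{app}}=\frac1{Y(0)},\qquad \frac{\partial\bar V}{\partial G}=\frac{\bar x_k(E-\bar V)}{Y(0)}.$$

At fixed $\bar V$ we have $\partial g_L/\partial G=\bar x_k$ and $\partial g_k/\partial G=g_k/G$. The chain rule and (11) yield

$$\frac{\partial\log Z_{max}}{\partial G}=-D+\bar x_k(E-\bar V)\frac{\partial\log Z_{max}}{\partial I_{app}},\tag{12}$$

where

$$D=Z_{max}\left[\bar x_k\cos\phi_r+\frac{g_k}{G}\cos\psi_k\cos(\phi_r+\psi_k)\right].$$

If $\tau_k\le\tau^*$, as is always true in two dimensions, then $D>0$. Such a current attenuates the peak when $\bar V$ is held fixed.

Suppose in addition that depolarizing current raises the peak, as Rotstein and Nadim (2014) report in the presence of $I_p$. Then increasing an outward current ($E<\bar V$) always attenuates the peak. Increasing an inward current ($E>\bar V$) amplifies it exactly when the second term of (12) exceeds $D$. This gives a criterion for the opposite responses to $I_{Ks}$ and $I_h$, valid for any number of resonant gates.

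## Discussion

Which combinations of extrema and zero-phase frequencies a sign pattern permits depends on the single integer $S$. The two-dimensional resonator has $S=1$, and the three-dimensional models with a trough have $S=2$. Theorems 1–3 cover every $S$. A model with many gates and $S=1$ has the same possible counts as the two-dimensional resonator, although Theorem 5 shows that it can respond to modulation in the opposite direction.

The bounds can also be used to draw conclusions from a measured profile. For a cell described by (2), a trough or a second zero-phase frequency implies an amplifying gate slower than a resonant one. Two peaks at the same holding potential imply an amplifying gate between two resonant ones. Neither conclusion requires fitting parameters.

Our results concern the linear response. They do not cover large inputs, active dendrites, or kinetics that give $Y$ nonreal poles. The upper bounds hold for all stable parameter values, but the constructions are not restricted to physiological ranges. Those for Theorem 3 use a large leak, and they choose the time constants as well as the conductances. We have not determined whether every pair in Theorem 3 occurs for each fixed set of time constants, or which triples $(m,\ell,p)$ occur.

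# Appendix A. Counting zeros

The first lemma is classical (see Karlin 1968). We include its proof.

**Lemma 1.** *Let $q>0$ and $t_1>\dots>t_N\ge0$, and let $d_1,\dots,d_N$ be real and not all zero. The number of zeros of $f(u)=\sum_kd_k(1+t_ku)^{-q}$ in $[0,\infty)$, counted with multiplicity, is at most the number of sign changes in $(d_k)$.*

*Proof.* Delete the zero coefficients and use induction on the number of sign changes. If there are none, $f$ has no zeros. Otherwise choose $t$ strictly between two consecutive $t_k$ at which the sign changes. Then

$$\frac{d}{du}\big[(1+tu)^qf\big]=q(1+tu)^{q-1}\sum_kd_k(t-t_k)(1+t_ku)^{-q-1}.$$

The new coefficients have one sign change fewer. Rolle's theorem completes the induction. ∎

A rational function that is bounded on $u\ge0$ is a smooth function of $y=1/(1+u)\in[0,1]$. We call it *regular* if it is nonzero at both endpoints and all its zeros are simple. Perturbations that are small in $C^1[0,1]$ preserve regularity and the number of zeros. For $F'$ and $H$, these include small changes in the conductances and the insertion of a gate with a fixed time constant and a small conductance.

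**Lemma 2.** *Let $f(y)$ be regular with $N$ zeros, and let $f(0)<0$. Suppose $f_\epsilon\to f$ in $C^1[0,1]$. Let $E_\epsilon=\alpha/(y+\beta)^2$, where $\alpha>0$, $\beta\ge0$, and $\alpha$, $\beta$ and $\beta^2/\alpha$ tend to zero with $\epsilon$. For small $\epsilon$, the function $f_\epsilon+E_\epsilon$ has exactly $N+1$ zeros in $(0,1)$, all simple. It is nonzero at $y=1$ and has a positive, possibly infinite, limit at $y=0$.*

*Proof.* Choose $a,M,\eta>0$ with $\eta<\min(1,a/M)$, such that $f_\epsilon\le-a$ and $|df_\epsilon/dy|\le M$ on $[0,\eta]$ for all small $\epsilon$.

On $[\eta,1]$ the sum converges to $f$ in $C^1$, so it has $N$ simple zeros there. On $(0,\eta]$ it starts positive, because $\beta^2/\alpha\to0$, and ends negative. At any zero in this interval $E_\epsilon\ge a$. The derivative there is at most $M-2a/(\eta+\beta)$, which is negative once $\beta\le\eta$. There is therefore exactly one such zero, and it is simple. ∎

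# Appendix B. Models with prescribed time constants

For each $N\le S$ we can select a set $J$ of $N$ gates whose signs, followed by a negative sign, alternate. We first construct a model using only the time constants in $J$. If it is stable and $F'$ or $H$ has $N$ zeros, Lemma 1 forces its conductances to have these alternating signs. We then insert the remaining gates with small conductances of the required signs. This preserves stability, because a gate with zero conductance only adds the eigenvalue $-1/\tau_k$.

### *Sharpness in Theorem 1*

If $S=0$, take $g_L$ large. Otherwise take $N=S$ and write $S+1=2B+e$ with $e\in\{0,1\}$. The function $\theta(\omega)=\sum_{k\in J}\arctan\omega\tau_k$ increases from $0$ to $S\pi/2$. We can therefore define $\omega_1<\dots<\omega_B$ by

$$\theta(\omega_j)=(j-1)\pi+e\pi/2+\pi/4 .$$

For $\epsilon>0$, use (4) to define a model by

$$P(s)=C\Big(\prod_{k\in J}\tau_k\Big)(s+\epsilon)^e\prod_{j=1}^B\big[(s+\epsilon)^2+\omega_j^2\big].$$

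It is stable and has $p=B$.

As $\epsilon\to0$, $F$ converges to a function that vanishes at each $\omega_j^2$, vanishes at $0$ if $e=1$, and is positive elsewhere. For small $\epsilon$, $F$ thus has at least $B$ local minima and $B-1+e$ local maxima in $u>0$. Hence $m\ge S$.

At positive frequencies other than the $\omega_j$, the phase converges to

$$e\pi/2+\pi\,\#\{j:\omega_j<\omega\}-\theta(\omega).$$

This limit jumps from $-\pi/4$ to $3\pi/4$ at each $\omega_j$, and it is positive near zero if $e=1$. Hence $\ell\ge2B-1+e=S$ for small $\epsilon$.

These lower bounds follow from finitely many strict inequalities for values of $F$ and $\phi$. They persist when the remaining gates are inserted, as do the nonreal eigenvalues. The upper bounds then give equality. ∎

### *Prescribed frequencies: Theorem 2(b) and (c)*

Let $u_1<\dots<u_N$ be the squared frequencies. Set $r_k=0$ for $k\notin J$, and solve the $N$ linear equations $F'(u_j)=0$ for the remaining $r_k$. The system is nonsingular. Otherwise a nontrivial combination of $N$ terms $(1+\tau_k^2u)^{-2}$ would have $N$ zeros, contrary to Lemma 1.

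By the same lemma, the resulting $F'$ has no other zeros, is regular, and has coefficients of the required signs. Give the $r_k$ with $k\notin J$ small values of the required signs and solve again. By regularity the zeros are still exactly the $u_j$, and they are simple. Finally, take $c$ so large that $F>0$ and apply Theorem 2(a). This proves (b).

For (c), apply the same argument to $H$ with the $g_k$ as unknowns, and then take $g_L$ large. ∎

### *Prescribed heights: Theorem 2(d)*

First use only the gates in $J$. If $N=0$, take $c=z_0^{-2}$. Otherwise, let $U\subset\mathbb R^{N+1}$ be the set of $(c,r)$ for which $F'$ has $N$ positive zeros $u_1<\dots<u_N$. These zeros are simple, so $U$ is open. By the preceding argument, $U$ is a continuous image of $\mathbb R\times\{0<u_1<\dots<u_N\}$, so it is connected.

Put $u_0=0$ and define

$$\Phi(c,r)=\big(F(u_0),\dots,F(u_N)\big).$$

This maps $U$ into the open convex set $W$ of real sequences with $h_N<h_{N-1}>h_{N-2}<\cdots$.

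Since $F'(u_j)=0$ for $j\ge1$, row $j$ of the Jacobian of $\Phi$ is $\big(1,\ ((1+\tau_k^2u_j)^{-1})_{k\in J}\big)$ for $j=0,\dots,N$. This matrix is nonsingular by Lemma 1. Thus $\Phi$ is a local diffeomorphism.

We next show that $\Phi$ is proper. Take a sequence in $U$ whose images converge in $W$, and suppose it is unbounded. Divide each $F$ by the norm of $(c,r)$ and pass to a subsequence. The quotients converge, locally uniformly with all derivatives, to a nonzero function

$$f=\tilde c+\sum_{k\in J}\frac{\tilde r_k}{1+\tau_k^2u}.$$

Along a further subsequence, one of two cases holds.

- If $u_N\ge\delta>0$, the functions $F$ are uniformly bounded on $[0,\delta]$, because their values there lie between the entries of $\Phi$. Then $f$ vanishes on $[0,\delta]$, which is impossible.
- If $u_N\to0$, then $f'$ has a zero of multiplicity at least $N$ at $0$. Lemma 1 gives $\tilde r=0$, and $f(0)=0$ gives $\tilde c=0$. This is also impossible.

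The sequence is therefore bounded. By (8), the $u_j$ are bounded too. Pass to a subsequence along which all these quantities converge. Consecutive limits of the $u_j$ are distinct, because the limiting values of $F$ at them are distinct. The limit thus belongs to $U$, and $\Phi$ is proper.

A proper local diffeomorphism into the connected set $W$ is a covering map. Since $U$ is connected and $W$ is convex, $\Phi$ is a bijection. The preimage of $(z_0^{-2},\dots,z_N^{-2})$ has $F>0$, so it defines a stable model by Theorem 2(a). This gives existence and uniqueness when $N=n$.

If $N<n$, give the remaining $r_k$ small values of the required signs. The implicit function theorem restores the heights, and regularity preserves the number of extrema. ∎

# Appendix C. Construction of the models in Theorem 3

Define

$$\rho(u)=(1+u)^2R'(u)=-\sum_kg_k\tau_k^2\frac{(1+u)^2}{(1+\tau_k^2u)^2}.$$

For $m\ge1$, we say that a capacitance and a set of gates have *type* $(m,\ell)$ if:

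- $\rho$ is regular, has $m-1$ zeros, and is negative at $u=\infty$;
- $H$ is regular and has $\ell$ zeros.

Neither condition involves $g_L$. Steps 1–3 construct each type with $\max(m,\ell)$ gates. Step 4 turns a type into the required model.

### *Step 1. Type $(N,0)$ with $N$ gates*

Choose any $N$ distinct time constants. Choose a nonzero vector $(g_k)$ for which $\rho$ vanishes at $N-1$ given positive points. By Lemma 1 these zeros are simple, and there are no others in $[0,\infty)$.

A small perturbation keeps these properties and makes $\rho(\infty)=-\sum_kg_k/\tau_k^2$ nonzero. Reverse all signs if necessary, so that $\rho(\infty)<0$. Then scale the $g_k$ down until $H>0$ everywhere.

### *Step 2. Type $(1,N)$ with $N$ gates*

Choose any $N$ distinct time constants, and define the $g_k$ by the partial-fraction expansion

$$h(t):=C\prod_k\frac{\tau_k^2}{t+\tau_k^2}=\sum_k\frac{g_k\tau_k^3}{t+\tau_k^2}.$$

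Setting $t=0$ gives $\sum_kg_k\tau_k=C$. Hence

$$H(u)=h(1/u)=C\prod_k\frac{\tau_k^2u}{1+\tau_k^2u}.$$

We claim that $\rho<0$ on $[0,\infty]$. The function $h$ is a product of positive, decreasing functions with positive second derivatives, so $h''>0$ on $t\ge0$. Its second divided differences are therefore positive:

$$h[t,t,\nu^2]=\sum_k\frac{g_k\tau_k^3}{(t+\tau_k^2)^2(\nu^2+\tau_k^2)}>0\qquad(t,\nu\ge0).$$

Using $\int_0^\infty(\nu^2+\tau^2)^{-1}d\nu=\pi/(2\tau)$, we obtain

$$\sum_k\frac{g_k\tau_k^2}{(t+\tau_k^2)^2}=\frac2\pi\int_0^\infty h[t,t,\nu^2]\,d\nu>0,\qquad \sum_kg_k\tau_k^2=\frac2\pi\int_0^\infty h(\nu^2)\,d\nu>0 .$$

With $t=1/u$, $\rho(u)$ equals $-(1+t)^2$ times the first sum. This covers $0<u\le\infty$. The second sum equals $-\rho(0)$. The claim follows.

Now replace the factor $u^N$ in $H$ by $\prod_{j=1}^N(u-u_j)$, with small, distinct $u_j>0$. The new $H$ again has the form (6), with slightly changed $g_k$. Thus $\rho$ remains negative on $[0,\infty]$, while $H$ is regular with $N$ zeros.

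### *Step 3. From type $(m,\ell)$ to type $(m+1,\ell+1)$ with one more gate*

Reverse the signs of all the $g_k$. Add a fastest gate with time constant $\delta$ and conductance $C/\delta$. Replace the capacitance $C$ by a new value $\tilde C$. The new functions are

$$\tilde\rho=-\left[\rho+\frac{C\delta}{\big((1-\delta^2)y+\delta^2\big)^2}\right],\qquad \tilde H=\tilde C-H_\delta,$$

where

$$H_\delta=\frac{C}{1+\delta^2u}-\sum_k\frac{g_k\tau_k}{1+\tau_k^2u}$$

and the $g_k$ are the original conductances.

Apply Lemma 2 with $\alpha=C\delta/(1-\delta^2)^2$ and $\beta=\delta^2/(1-\delta^2)$. For small $\delta$, $\tilde\rho$ is regular, has $m$ zeros, and is negative at $u=\infty$.

Next,

$$(1+\delta^2u)H_\delta=H-\delta^2\sum_k\frac{g_k\tau_ku}{1+\tau_k^2u}$$

converges to $H$ in $C^1[0,1]$ as a function of $y$. Fix a sufficiently small $\delta$. Then $H_\delta$ has $\ell$ simple zeros in $0<y<1$, is nonzero at $y=1$, and has a simple zero with positive slope at $y=0$.

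For small $\tilde C>0$, the equation $H_\delta=\tilde C$ has exactly one solution near each of these $\ell+1$ zeros. These solutions are simple and lie in $(0,1)$, and there are no others. Thus $\tilde H$ is regular with $\ell+1$ zeros.

If $\ell<m$, start from type $(m-\ell,0)$ and apply this step $\ell$ times. If $\ell\ge m$, start from type $(1,\ell-m+1)$ and apply it $m-1$ times. In both cases we obtain type $(m,\ell)$ with $N=\max(m,\ell)$ gates.

### *Step 4. From a type to a stable model*

Let $F_0$ be the function $F$ at $g_L=0$. By (6), $F'=2g_LR'+F_0'$, and so

$$\frac{(1+u)^2F'}{2g_L}=\rho+\frac{(1+u)^2(F_0'-C^2)}{2g_L}+\frac{C^2}{2g_L\,y^2}.$$

By (8), the middle term tends to zero in $C^1[0,1]$ as $g_L\to\infty$. Lemma 2 with $\beta=0$ shows that $F'$ is regular with exactly $m$ zeros for large $g_L$. The model is then stable, with exactly $m$ extrema and $\ell$ zero-phase frequencies.

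Since $P/g_L\to Q$, there is one real eigenvalue near each $-1/\tau_k$. The remaining eigenvalue is therefore real, and it tends to $-\infty$. All eigenvalues are thus real and simple for large $g_L$. For $(m,\ell)=(0,0)$, use a passive membrane with $N=0$.

Because $\max(m,\ell)=N$, Theorem 1 shows that the signs of the $N$ gates, followed by a negative sign, alternate. As $N\le S$, they form a subsequence of the prescribed pattern. Insert the missing gates at distinct time constants in the required order, avoiding values for which $-1/\tau$ is already an eigenvalue. Give them small conductances of the required signs.

Stability, the real simple eigenvalues, the inequality $g_L>\sum_k|g_k|$, and the numbers of zeros of the regular functions $F'$ and $H$ all persist. This completes the proof of Theorem 3. ∎
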